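\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ang}{\operatorname{angle}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the General Consistency Theorem\\ for Principal Component Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shen, Shen and Marron determined when principal component analysis (PCA) is consistent, subspace consistent or strongly inconsistent in a spike model with tiered eigenvalues. Their theorem holds almost surely, needs only four moments, and lets the dimension grow at any speed. We give a short proof of the whole theorem, including its rates. After a suitable multiple of the identity is added to both, the sample covariance matrix is a small relative perturbation of the population one. A single inequality then treats all tiers and all dimensions together. No theorem of random matrix theory is assumed: the two norm estimates that are needed are proved directly, by means of a log-determinant potential.
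\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62H25; secondary 62F12, 60B20.\\
\emph{Keywords.} PCA, spike model, consistency, relative perturbation, barrier method.

\section{Introduction}\label{sec:intro}

Principal component analysis (PCA) estimates the leading eigenvectors of a covariance matrix $\Sigma$ by those of the sample covariance matrix $\hat\Sigma$. Its accuracy depends on the sample size $n$, the dimension $d$, and the sizes of the leading eigenvalues, or \emph{spikes}. Three asymptotic domains were first studied separately:
\begin{enumerate}
\item[(a)] the \textbf{classical} domain, with $d$ fixed \cite{And};
\item[(b)] the \textbf{random matrix} domain, with $d$ proportional to $n$ \cite{BS,Paul,JL};
\item[(c)] the \textbf{high dimension low sample size} domain, with $n$ fixed \cite{JM}.
\end{enumerate}
Shen, Shen and Marron \cite{SSM} connected these domains. They showed that, as $n\to\infty$, a tier of spikes of size $\delta$ is recovered if $d/(n\delta)\to0$ and is lost if $d/(n\delta)\to\infty$. Their main result is Theorem 4.3 of \cite{SSM}; we follow the numbering of the arXiv version. This paper gives a simpler proof of it. An example shows the idea.

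\begin{example}\label{ex:one}
Take Gaussian data with $d=n^2$, $\lambda_1=n^3$, $\lambda_2=n^2$, and all other eigenvalues equal to $1$. Both spikes are recovered, but the two usual measures of error do not reveal this. The additive error $\|\hat\Sigma-\Sigma\|$ is typically of order $n^{5/2}$, which exceeds $\lambda_2$. The relative error $\|\Sigma^{-1/2}(\hat\Sigma-\Sigma)\Sigma^{-1/2}\|$ is of order $n$.

Now add the \emph{ridge} $\tau I$, with $\tau=n^{3/2}$, to both matrices. The eigenvectors do not change, and the spikes change by a factor $1+o(1)$. The relative error, however, drops to $O(n^{-1/4})$.
\end{example}

The proof compares with earlier work as follows.

\begin{itemize}
\item \textbf{Previous Results I - the original proof.}
The argument of \cite{SSM} locates the sample eigenvalues in three cases, according to the behavior of $d/n$. It relies on the Bai--Yin law \cite{YBK,BY} and, for bounded spikes, on a theorem of Baik and Silverstein \cite{BS}. Eigenvectors are handled tier by tier, by passing between row and column sums of blocks of the eigenvector matrix and merging tiers of comparable size. We keep its treatment of the inconsistent components, through the dual matrix and the diagonal of $\hat\Sigma$, and replace the rest.

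\item \textbf{Previous Results II - perturbation bounds.}
Passing from a small relative error to eigenvalues and eigenvectors is classical in numerical analysis \cite{BD,Ips}. Ostrovskii and Rudi \cite{OR} use the relative error with a ridge to bound eigenvalues, and Barzilai and Shamir \cite{BaSh} give short proofs of relative eigenvalue bounds. Fine eigenvector results are available under more than four moments \cite{JW}, eight moments \cite{DLH}, or sub-Gaussian tails \cite{WF,TV}. These hold in probability or in distribution, under further spectral conditions, and do not contain the almost sure theorem of \cite{SSM}.

\item \textbf{Previous Results III - norms of random matrices.}
The estimates we need are weak forms of theorems in \cite{YBK,BY,Lat}. Our proof of them belongs to the barrier method of Batson, Spielman and Srivastava \cite{BSS}. Srivastava and Vershynin \cite{SV} applied that method to covariance matrices, and Chafa\"{\i} and Tikhomirov \cite{CT} refined it to reach the sharp spectral edges, in probability, under four moments. The use of a regularized largest eigenvalue as the potential goes back to \cite{ALO}.

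\item \textbf{Our Results.}
One deterministic lemma and one choice of ridge give every consistency statement and rate. There is no induction over tiers, no passage to convergent eigenvalue ratios, and no separate argument for bounded spikes. For the norm estimates, a log-determinant potential reduces the barrier step to Chebyshev's inequality and one exact integral.
\end{itemize}

Section~\ref{sec:notation} fixes the notation, Section~\ref{sec:main} states the theorem, and Section~\ref{sec:discussion} comments on its scope. All proofs are in Section~\ref{sec:proofs}.

\section{Notations and Concepts}\label{sec:notation}

\subsection{Notation}

Let $\Sigma$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_d$ and orthonormal eigenvectors $u_1,\dots,u_d$. All of these, and $d$ itself, may depend on $n$.

\begin{assumption}\label{as:data}
The observations are
\[
X_i=\sum_{j=1}^d\lambda_j^{1/2}z_{i,j}u_j,\qquad i=1,\dots,n,
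\]
where $(z_{i,j})_{i,j\ge1}$ is an array of i.i.d.\ variables with mean $0$, variance $1$ and finite fourth moment.
\end{assumption}

The matrix $\hat\Sigma=n^{-1}\sum_iX_iX_i^T$ has eigenvalues $\hat\lambda_1\ge\dots\ge\hat\lambda_d$ and orthonormal eigenvectors $\hat u_1,\dots,\hat u_d$, chosen in any way. We write $\|\cdot\|$ for the Euclidean and operator norms, and $A\preceq B$ when $B-A$ is positive semidefinite. Limits are taken as $n\to\infty$. For random quantities, limits and the symbols $o$ and $O$ are meant almost surely, and they are uniform over the stated range of indices.

\subsection{Concepts}

Let $S=\operatorname{span}\{u_k:k\in H\}$ for an index set $H$.
\begin{itemize}
\item $\hat u_j$ is \textbf{subspace consistent} with $S$ if $\ang(\hat u_j,S)\to0$. When $H=\{j\}$, it is called \textbf{consistent}.
\item $\hat u_j$ is \textbf{strongly inconsistent} if $\langle\hat u_j,u_j\rangle\to0$.
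\end{itemize}
With $\hat u_{k,j}=\langle u_k,\hat u_j\rangle$, the inequality $x\le\frac\pi2\sin x$ on $[0,\frac\pi2]$ gives
\begin{equation}\label{eq:angle}
\ang(\hat u_j,S)^2\le\frac{\pi^2}{4}\sum_{k\notin H}\hat u_{k,j}^2 .
\end{equation}

\section{Spike models with tiered eigenvalues}\label{sec:main}

Fix $m<d$, and split $\{1,\dots,m\}$ into fixed consecutive tiers $H_1,\dots,H_r$. Put $H_{r+1}=\{m+1,\dots,d\}$ and $S_l=\operatorname{span}\{u_k:k\in H_l\}$. The $l$th tier has size $\delta_l$, which may depend on $n$.

\begin{assumption}\label{as:tier}
$\lambda_j/\delta_l\to1$ for $j\in H_l$ and $l\le r$.
\end{assumption}

\begin{assumption}\label{as:gap}
Both $\lambda_{m+1}$ and $\lambda_d$ tend to a constant $c_\lambda\in(0,\infty)$. Moreover, $\limsup\delta_{l+1}/\delta_l<1$ for $l<r$, and $\limsup c_\lambda/\delta_r<1$.
\end{assumption}

With the conventions $\delta_0=\infty$ and $\delta_{r+1}=1$, define
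\[
a_l=\max_{1\le k\le l}\frac{\delta_{k+1}}{\delta_k},\qquad
b_l=\frac{\delta_l}{\delta_{l-1}}\vee\frac{\delta_{l+1}}{\delta_l}\le a_l,\qquad l=1,\dots,r.
\]
In the three scenarios below, all, some, or none of the spike tiers are recovered.

\begin{theorem}[Shen, Shen and Marron]\label{th:main}
Under Assumptions~\ref{as:data}, \ref{as:tier} and~\ref{as:gap}, the following statements hold almost surely.
\begin{enumerate}
\item[(a)] If $\frac{d}{n\delta_r}\to0$, then $\hat\lambda_j/\lambda_j\to1$ for $j\le m$, and $\ang(\hat u_j,S_l)\to0$ for $j\in H_l$ and $l\le r+1$.

\item[(b)] Suppose that $\frac{d}{n\delta_h}\to0$ and $\frac{d}{n\delta_{h+1}}\to\infty$ for some $1\le h\le r$. For $j\in H_l$ and $l\le h$,
\begin{equation}\label{eq:good}
\frac{\hat\lambda_j}{\lambda_j}\to1,\qquad
\ang(\hat u_j,S_l)^2=o(a_l)+O\Big(\frac{d}{n\delta_l}\Big).
\end{equation}
For all other $j\le n\wedge d$,
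\begin{equation}\label{eq:bad}
\frac{n\hat\lambda_j}{d}\to c_\lambda,\qquad
\langle\hat u_j,u_j\rangle^2=O\Big(\frac{n\lambda_j}{d}\Big).
\end{equation}

\item[(c)] If $\frac{d}{n\delta_1}\to\infty$, then \eqref{eq:bad} holds for all $j\le n\wedge d$.
\end{enumerate}
\end{theorem}

Some comments relate this formulation to that of \cite{SSM}.

\begin{itemize}
\item We have made its conventions explicit. The factor $\lambda_j^{1/2}$, omitted from its displayed model, is used throughout its proofs. The data come from one infinite array, as in the Bai--Yin law. Strict inequalities between tiers refer to upper limits of ratios, as explained at the start of its Section 6.

\item The bound in \eqref{eq:good} is the precise form, used in its proof, of the rate $(a_l\vee\frac{d}{n\delta_l})^{1/2}$.

\item The rates for Scenario (a), which \cite{SSM} records in remarks, also follow. By \eqref{eq:rate} and \eqref{eq:last} below,
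\[
\ang(\hat u_j,S_l)^2=
\begin{cases}
o(b_l)+O(\theta/\delta_l), & j\in H_l,\ l\le r,\\
O(\theta/\delta_r), & j\in H_l,\ l=r+1.
\end{cases}
\]
Here $\theta=O(1\vee d/n)$ always, and $\theta\to0$ if $d/n\to0$.

\item Theorems 3.1 and 4.1 of \cite{SSM} concern the special case in which each spike tier has one element.
\end{itemize}

\section{Discussion}\label{sec:discussion}

The consistency argument uses the non-spike eigenvalues only through the largest of them. Their common limit $c_\lambda$ is needed only for the inconsistent components. Since Lemma~\ref{lem:ridge} is deterministic, any tail bounds for the two norms appearing in it give finite sample bounds for eigenvalues and eigenvectors.

We do not treat the companion results of \cite{SSM} for fixed $n$. Nor do we reprove the sharp constants in the Bai--Yin law. They matter on the boundary where $d/(n\delta_l)$ has a finite positive limit, which lies outside Theorem~\ref{th:main}.

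\section{Proofs}\label{sec:proofs}

\subsection{Overview}

Use $u_1,\dots,u_d$ as the basis, so that $\Sigma=\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. Let $Z$ be the $d\times n$ matrix with $(k,i)$ entry $z_{i,k}$, and put $W=n^{-1}ZZ^T$. Then
\[
\hat\Sigma=\Lambda^{1/2}W\Lambda^{1/2}.
\]
Partition $W$ into blocks $W^{11},W^{12},W^{21},W^{22}$, with $W^{11}$ of size $m\times m$. The consistent components are controlled by two numbers,
\[
\eta=\|W^{11}-I\|,\qquad \theta=\|W-I\|+n^{-1}.
\]
The term $n^{-1}$ only serves to make $\theta$ positive.

Section~\ref{sec:lemmas} gives a perturbation lemma in terms of $\eta$ and $\theta$, and states the norm estimates. Sections~\ref{sec:values} and~\ref{sec:vectors} deduce the theorem. Section~\ref{sec:norms} proves the norm estimates; a reader who accepts these standard facts may skip it.

\subsection{Lemmas}\label{sec:lemmas}

\begin{lemma}\label{lem:ridge}
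Let $0<\eps\le1/6$, suppose $\eta\le\eps$, and put $\tau=\lambda_{m+1}\theta/\eps^2$. Then for every $j\le d$,
\begin{gather}
|\hat\lambda_j-\lambda_j|\le3\eps(\lambda_j+\tau),\label{eq:val}\\
\sum_{k=1}^d\frac{(\hat\lambda_j-\lambda_k)^2}{\lambda_k+\tau}\,\hat u_{k,j}^2\le18\eps^2(\hat\lambda_j+\tau).\label{eq:vec}
\end{gather}
\end{lemma}

\begin{proof}
The block $W^{12}$ is a block of $W-I$, so $\|W^{12}\|\le\theta$. Since $W$ is a Gram matrix, we also have $\|W^{12}\|^2\le\|W^{11}\|\,\|W^{22}\|\le2(1+\theta)$. Using the first bound if $\theta\le1$ and the second otherwise, we get $\|W^{12}\|\le2\sqrt\theta$.

Put $D=\Lambda+\tau I$ and $\Gamma=D^{-1/2}\Lambda^{1/2}$, and consider the relative error
\[
M=D^{-1/2}(\hat\Sigma-\Lambda)D^{-1/2}=\Gamma(W-I)\Gamma .
\]
The first $m$ diagonal entries of $\Gamma$ are at most $1$, and the others are at most $(\lambda_{m+1}/\tau)^{1/2}=\eps/\sqrt\theta$. So the two diagonal blocks of $M$ have norms at most $\eps$ and $\eps^2$, and its off-diagonal block has norm at most $2\eps$. Hence $\|M\|\le3\eps$, that is,
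\[
(1-3\eps)D\preceq\hat\Sigma+\tau I\preceq(1+3\eps)D .
\]
The min--max principle gives \eqref{eq:val}.

The equation $\hat\Sigma\hat u_j=\hat\lambda_j\hat u_j$ can be written as
\[
D^{-1/2}(\hat\lambda_jI-\Lambda)\hat u_j=MD^{1/2}\hat u_j .
\]
Take squared norms. Since $D\preceq2(\hat\Sigma+\tau I)$, the right side contributes at most $9\eps^2\,\hat u_j^TD\hat u_j\le18\eps^2(\hat\lambda_j+\tau)$. This is \eqref{eq:vec}.
\end{proof}

\begin{lemma}\label{lem:norm}
Let $V_{p,N}$ be the upper left $p\times N$ corner of an infinite array of i.i.d.\ copies of $z$, where $\E z=0$ and $\E z^4<\infty$. With probability one:
\begin{enumerate}
\item[(i)] $\limsup_{N\to\infty}N^{-1/2}\|V_{N,N}\|\le20(\E z^4)^{1/4}$;
\item[(ii)] if $\E z^2=1$, then $\|N^{-1}V_{p,N}V_{p,N}^T-I\|\to0$ whenever $N\to\infty$ and $p/N\to0$.
\end{enumerate}
\end{lemma}

From now on we work on the event where Lemma~\ref{lem:norm} holds for $(z_{i,j})$ and for its transpose. Part (ii) with $p=m$ gives $\eta\to0$. Part (i) with $N=n\vee d$ and with $N=n$ gives
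\begin{equation}\label{eq:crude}
\theta=O(1\vee d/n),\qquad \max_{j\le n\wedge d}W_{j,j}=O(1).
\end{equation}
Also, $\theta\to0$ along any subsequence on which $d/n\to0$, by (ii), whereas $\theta=O(d/n)$ along any subsequence on which $d/n$ stays away from $0$. As $\delta_l$ is bounded away from $0$, it follows that
\begin{equation}\label{eq:small}
\frac{d}{n\delta_l}\to0\quad\Longrightarrow\quad\frac{\theta}{\delta_l}\to0 .
\end{equation}

\subsection{Asymptotic properties of the sample eigenvalues}\label{sec:values}

\subsubsection{The recovered tiers}\label{sec:val-good}

Fix $l\le r$ with $d/(n\delta_l)\to0$. This covers every $l\le r$ in Scenario (a) and every $l\le h$ in Scenario (b). Apply Lemma~\ref{lem:ridge} with
\begin{equation}\label{eq:choice}
\eps^2=\eta^2+\theta/\delta_l .
\end{equation}
By \eqref{eq:small} we have $\eps\to0$, so the lemma applies for large $n$. The ridge satisfies
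\begin{equation}\label{eq:tau}
\tau\le\lambda_{m+1}\delta_l=O(\delta_l),\qquad \eps^2\tau=O(\theta).
\end{equation}
Thus \eqref{eq:val} gives
\begin{equation}\label{eq:close}
\hat\lambda_j=\lambda_j+o(\delta_l),\qquad j\in H_l\cup\dots\cup H_{r+1}.
\end{equation}
In particular, $\hat\lambda_j/\lambda_j\to1$ for $j\in H_l$.

\subsubsection{The lost tiers}\label{sec:val-bad}

Suppose $d/(n\delta_{h+1})\to\infty$, with $h=0$ in Scenario (c), and let $s=|H_1|+\dots+|H_h|$. Then $d/n\to\infty$ and $\lambda_{s+1}=o(d/n)$. By Lemma~\ref{lem:norm}(ii), all $n$ eigenvalues of $n^{-1}Z^TZ$ equal $(1+o(1))d/n$.

The dual matrix $n^{-1}Z^T\Lambda Z$ has eigenvalues $\hat\lambda_1,\dots,\hat\lambda_n$, and it dominates $\lambda_dn^{-1}Z^TZ$. It is a sum of $d$ rank-one terms, one for each row of $Z$, and the first $s$ terms sum to a matrix of rank at most $s$. Bounding separately the terms $s<k\le m$ and $k>m$, we obtain from the min--max principle
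\[
\lambda_d(1+o(1))\frac dn\le\hat\lambda_n\le\hat\lambda_{s+1}\le\lambda_{s+1}(1+\eta)+\lambda_{m+1}(1+o(1))\frac dn .
\]
Both ends equal $(c_\lambda+o(1))d/n$. This proves the first half of \eqref{eq:bad} for $s<j\le n$.

\subsection{Asymptotic properties of the sample eigenvectors}\label{sec:vectors}

\subsubsection{The recovered tiers}

Keep $l$, $\eps$ and $\tau$ as in Section~\ref{sec:val-good}. By \eqref{eq:angle} and \eqref{eq:vec}, for any tier $H_t$,
\begin{equation}\label{eq:R}
\ang(\hat u_j,S_t)^2=O\Big(\eps^2\max_{k\notin H_t}R_{k,j}\Big),\qquad
R_{k,j}=\frac{(\hat\lambda_j+\tau)(\lambda_k+\tau)}{(\hat\lambda_j-\lambda_k)^2}.
\end{equation}
Let $j\in H_l$ and $k\notin H_l$. By \eqref{eq:close} and Assumption~\ref{as:gap}, there is a constant $c>0$ such that $|\hat\lambda_j-\lambda_k|\ge c(\delta_l\vee\lambda_k)$ for large $n$. Since $\hat\lambda_j+\tau=O(\delta_l)$,
\[
R_{k,j}=
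\begin{cases}
O(\delta_l/\delta_{l-1}), & k\text{ in an earlier tier},\\
O\big((\delta_{l+1}+\tau)/\delta_l\big), & k\text{ in a later tier}.
\end{cases}
\]
Using \eqref{eq:choice}, \eqref{eq:tau} and $b_l=O(1)$, we conclude that
\begin{equation}\label{eq:rate}
\ang(\hat u_j,S_l)^2=O\Big(\eps^2b_l+\frac{\eps^2\tau}{\delta_l}\Big)=O\Big(\eta^2b_l+\frac{\theta}{\delta_l}\Big).
\end{equation}
This tends to $0$. In Scenario (b), $\theta=O(d/n)$ by \eqref{eq:crude}, so \eqref{eq:good} follows from $\eta\to0$ and $b_l\le a_l$.

Scenario (a) also includes the tier $H_{r+1}$. Take $l=r$, and let $k\le m<j$. By \eqref{eq:close} and Assumption~\ref{as:gap}, $\lambda_k-\hat\lambda_j\ge c\lambda_k$ for some $c>0$ and all large $n$. Moreover, $\lambda_k+\tau=O(\lambda_k)$ by \eqref{eq:tau}, and $\hat\lambda_j+\tau=O(1+\tau)$ by \eqref{eq:val}. Hence $R_{k,j}=O((1+\tau)/\delta_r)$. Since $\eta\le\theta$ and $\eta\to0$, we have $\eps^2=O(\theta)$, and \eqref{eq:R} gives
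\begin{equation}\label{eq:last}
\ang(\hat u_j,S_{r+1})^2=O(\theta/\delta_r)=o(1),\qquad j>m .
\end{equation}

\subsubsection{The lost tiers}

Compare the $j$th diagonal entries in $\hat\lambda_j\hat u_j\hat u_j^T\preceq\hat\Sigma$. This gives
\[
\hat\lambda_j\hat u_{j,j}^2\le\lambda_jW_{j,j}.
\]
For $s<j\le n$, Section~\ref{sec:val-bad} and \eqref{eq:crude} now give $\hat u_{j,j}^2=O(n\lambda_j/d)$, which is the second half of \eqref{eq:bad}. Theorem~\ref{th:main} is proved, subject to Lemma~\ref{lem:norm}.

\subsection{Proof of Lemma~\ref{lem:norm}}\label{sec:norms}

We begin with a bound in expectation. Up to the constant, it is a special case of Lata{\l}a's theorem \cite{Lat}.

\begin{lemma}\label{lem:mean}
If an $N\times N$ matrix $Y$ has independent centered entries with fourth moments at most $1$, then $\E\|Y\|^2\le30N$.
\end{lemma}

\begin{proof}
For an $N\times N$ matrix $A\succeq0$, define
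\[
F(A)=\min_{x>\|A\|}\Big\{x-4\log\det\frac{xI-A}{4N}\Big\}.
\]
The expression in braces is at least $x-4N\log\frac{x}{4N}\ge x/2$. Hence $F(A)\ge\|A\|/2$, and $F(0)=4N$. The expression tends to infinity at both ends of its range, so the minimum is attained at a critical point $x$. Writing $G_t=((x+t)I-A)^{-1}$ for $t\ge0$, we therefore have $\tr G_0=1/4$.

Fix $A$, and let $y$ be distributed as a column of $Y$. The function $t\mapsto y^TG_ty$ is continuous and decreases to $0$. Let $T$ be the least $t\ge0$ with $y^TG_ty\le1/2$. Then $(x+T)I-A-yy^T$ is positive definite, with determinant
\[
(1-y^TG_Ty)\det\big((x+T)I-A\big)\ge\tfrac12\det(xI-A).
\]
Using the point $x+T$ in the definition of $F(A+yy^T)$, we get
\[
F(A+yy^T)\le F(A)+T+4\log2 .
\]
Independence and the moment bound give $\E\,y^TG_ty\le\tr G_t\le1/4$ and
\[
\Var(y^TG_ty)=\sum_i(G_t)_{i,i}^2\Var(y_i^2)+2\sum_{i\ne k}(G_t)_{i,k}^2\,\E y_i^2\,\E y_k^2\le2\tr G_t^2 .
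\]
By Chebyshev's inequality and $\frac{d}{dt}G_t=-G_t^2$,
\[
\E T=\int_0^\infty\Prob\big(y^TG_ty>\tfrac12\big)\,dt\le32\int_0^\infty\tr G_t^2\,dt=32\tr G_0=8 .
\]
Thus $\E F(A+yy^T)\le F(A)+11$. Add the columns of $Y$ one at a time, conditioning on the earlier ones. This gives $\E\|Y\|^2\le2\,\E F(YY^T)\le2(4N+11N)$.
\end{proof}

The remaining steps are standard. We separate the large entries, as is usual for heavy-tailed matrices (see, e.g., \cite{ABP}), and use two textbook concentration arguments.

\begin{proof}[Proof of Lemma~\ref{lem:norm}(i)]
By scaling, assume $\E z^4=1$. Since $\|V_{N,N}\|$ increases with $N$ and $14\sqrt2<20$, it suffices to prove the bound $14$ as $N$ runs over the powers of two. Write $V_{N,N}=Y+B$, where $Y$ keeps the entries of absolute value at most $L=N^{2/5}$ and $B$ keeps the others.

The probability that some row or column of $B$ has two nonzero entries is at most $N^3L^{-8}=N^{-1/5}$, which is summable over powers of two. By the Borel--Cantelli lemma, $\|B\|$ eventually equals the largest absolute entry of $B$. The strong law of large numbers then gives
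\[
\|B\|^4\le\sum_{i,k\le N}(V_{N,N})_{i,k}^4=(1+o(1))N^2 .
\]

Next, $\|\E Y\|=N|\E z1_{\{|z|>L\}}|\le NL^{-3}\le1$. Lemma~\ref{lem:mean} applies to $(Y-\E Y)/2$, so $\E\|Y\|\le2\sqrt{30N}+1\le12\sqrt N$. Let $Y^{(i,k)}$ be $Y$ with its $(i,k)$ entry resampled independently. If $\|Y\|=v^TYw$ with unit vectors $v,w$, then $\|Y\|-\|Y^{(i,k)}\|\le2L|v_iw_k|$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
\[
\Var\|Y\|\le\sum_{i,k}\E\big(\|Y\|-\|Y^{(i,k)}\|\big)_+^2\le4L^2 .
\]
Hence $\Prob(\|Y\|>13\sqrt N)\le4N^{-1/5}$, which is again summable. Adding the bounds for $Y$ and $B$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:norm}(ii)]
Fix $\gamma>0$. By truncating at a large constant and centering, write $z=z'+z''$, where both parts are centered functions of $z$, $z'$ is bounded, and $\E(z'')^4\le\gamma^4$. The standard deviation $\sigma$ of $z'$ satisfies $|\sigma-1|\le\gamma$. Split $V_{p,N}=V'+V''$ accordingly. By part (i), almost surely $\|V''\|\le21\gamma\sqrt N$ for all large $N$ and all $p\le N$.

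For $V'$ we use the net argument of \cite[Theorem 5.39]{Ver}. For a unit vector $v\in\mathbb R^p$, the $N$ coordinates of $V'^Tv$ are i.i.d.\ with variance $\sigma^2$. By Hoeffding's lemma they are sub-Gaussian, uniformly in $p$ and $v$. Bernstein's inequality for their squares gives
\[
\Prob\big(\big|N^{-1}\|V'^Tv\|^2-\sigma^2\big|>\gamma^2\big)\le2e^{-cN},
\]
with $c>0$ independent of $p$, $N$ and $v$. The unit sphere has a $\frac14$-net of at most $9^p$ points, and the norm of a symmetric matrix is at most twice the largest absolute value of its quadratic form on this net. Therefore
\[
\Prob\big(\|N^{-1}V'V'^T-\sigma^2I\|>2\gamma^2\big)\le2\cdot9^pe^{-cN}.
\]
These probabilities are summable over all pairs $(p,N)$ with $p\le\rho N$, where $\rho=1\wedge\frac{c}{2\log9}$. So, almost surely, for all large $N$ and all $p\le\rho N$, the singular values of $N^{-1/2}V'$ lie within $2\gamma$ of $\sigma$. Those of $N^{-1/2}V_{p,N}$ then lie within $24\gamma$ of $1$. Let $\gamma$ run through $1,\frac12,\frac13,\dots$ to finish the proof.
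\end{proof}

\end{document}
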